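\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Foot}{\mathrm{Foot}}
\newcommand{\Move}{\mathrm{Move}}
\DeclareMathOperator*{\avg}{avg}

\title{Tight Tarski Lower Bounds from Nested Herringbones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterating a monotone function $f:\{0,\ldots,n-1\}^k\to\{0,\ldots,n-1\}^k$ from the bottom of the grid finds a fixed point after at most $nk$ changes to individual coordinates. In low dimension, binary search needs exponentially fewer changes. We show that in high dimension the plain iteration is optimal.

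For every $\varepsilon>0$ and $k\ge 2^{n^\varepsilon}$, every randomized algorithm must use $\Omega(nk)$ distinct pairs (coordinate, value) in its queries, however many queries it makes. This is a constant fraction of all such pairs. For $k\ge n^{\alpha(\varepsilon)}$ the bound is $\Omega(n^{1-\varepsilon}k)$. The best previous lower bound on the number of coordinate changes was $\Omega(kn^{0.0072})$. Our result does not determine the number of unrestricted queries.
\end{abstract}

\section{Introduction}

By Tarski's theorem \cite{Tar55}, a monotone map from a complete lattice to itself has a fixed point. The theorem yields pure equilibria of supermodular games \cite{Top79,EPRY20} and underlies the iterative methods of program analysis \cite{Kil73}. In the problem $TARSKI(n,k)$, the lattice is the grid $\{0,\ldots,n-1\}^k$ ordered coordinatewise. An algorithm learns $f(x)$ by querying $x$, and it has to find a fixed point.

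The oldest algorithm starts at the bottom of the grid and repeats $x\leftarrow f(x)$. It may walk each coordinate through all of its $n$ values. The newer algorithms skip almost all values by recursive binary search, and they use $O(5^k(\log n)^{\lceil\log_2k\rceil})$ queries \cite{CGLRY26}. This is exponentially better when $k$ is small. When $k$ is large, no asymptotic improvement on the iteration is known.

Lower bounds have not explained why. Br\^anzei, Phillips, and Recker \cite{BPR25} proved that $\Omega(k\log^2n/\log k)$ queries are necessary. Li, Ma, Yang, and Zhao \cite{LMYZ26} recently raised this to $\Omega(kn^{0.0072})$ for $k>n^{2/203}$. Both bounds leave room for a high-dimensional form of binary search that looks at a vanishing fraction of the values of each coordinate.

In this paper we rule out every such algorithm. The \emph{footprint} of an algorithm is the number of pairs $(i,a)$ such that some query $x$ has $x_i=a$. Its \emph{movement} is the total number of times it sets a coordinate of its query to a different value. The footprint is at most the movement, and the movement of the iteration is at most $nk$. We prove that in high dimension the footprint must be $\Omega(nk)$.

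\subsection{Our Contribution}

Let $\Foot(n,k)\le\Move(n,k)$ be the randomized footprint and movement complexities of $TARSKI(n,k)$, defined in Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
There is a constant $C>1$ such that for all integers $n\ge2$, $h\ge1$, and $k\ge n^{C n^{2/h}}$,
\[
\Foot(n,k)\ \ge\ \frac{nk}{C^h}\,.
\]
The bound holds even if the input is promised to have a unique fixed point.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If $k\ge2^{n^\varepsilon}$, then $\Foot(n,k)$ and $\Move(n,k)$ are both $\Theta_\varepsilon(nk)$.
\item[(ii)] There is $\alpha=\alpha(\varepsilon)$ such that for $k\ge n^\alpha$, both are $\Omega(n^{1-\varepsilon}k)$.
\end{enumerate}
\end{corollary}

In the range (i), with $n$ large, this has three consequences.
\begin{itemize}
\item Suppose the algorithm keeps its query in an array, and the oracle lists the coordinates that $f$ changes. Then the optimal running time is $\Theta(nk)$, and the iteration attains it.
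\item An algorithm that changes at most $b$ coordinates between consecutive queries needs $\Omega(nk/b)$ queries, even if each change is an arbitrarily long jump.
\item Suppose the algorithm grows a set $S_i$ of values for each coordinate and is shown $f$ on all of $S_1\times\cdots\times S_k$ for free. It must still grow the average set to size $\Omega(n)$.
\end{itemize}

Theorem~\ref{thm:main} does not improve the lower bound on the number of unrestricted queries, because one query can try new values in many coordinates. That number remains between $\Omega(kn^{0.0072})$ and $O(nk)$. The theorem does show that an algorithm with $o(nk)$ queries would have to change an unbounded number of coordinates per query.

\medskip\noindent\textbf{Proof Overview.}
A herringbone function \cite{EPRY20,BPR25} hides its fixed point on a monotone path called the spine. We nest this construction. The coordinates are the leaves of a tree. Every node has a spine of its own, which interleaves the spines of its children. A query reveals how a node fits into the spine of its parent only if the query lies exactly on the spine of that node. We then say that the query \emph{opens} the node.

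The main component is a deep tree that we call a \emph{maze}. The spine of each node has $R$ cells, and each child runs one cell ahead of or one cell behind its parent, according to a secret sign. The algorithm must open a node to learn its sign. It then finds that the node is misaligned with about half of its siblings, so it has to shift many subtrees before it can open the parent. As the algorithm climbs the maze, the position demanded of a bottom node therefore performs a random walk. The algorithm may choose where to open each node, but that choice is shared by all the bottom nodes below, so it cannot cancel their walks. After $R^2$ levels, a typical bottom node has been placed in $\Omega(R)$ cells.

To prove this, we attach to each node $v$ a function $F_v(t)$. It measures how many of the positions needed to open $v$ in cell $t$ have been tried so far. From one level to the next, $F$ evolves by the heat equation, with the newly tried positions as sources. On every level, $F$ must reach its largest possible value at some cell. A heat kernel estimate then bounds the sources from below.

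Finally, two mazes that move in alternation behave like a single coordinate with about $R$ times fewer cells, where opening one cell costs $\Omega(R)$ cells of a typical bottom node. Repeating this $h$ times with $R\approx n^{1/h}$ loses a constant factor each time.

\paragraph{Roadmap to the paper.}
Section~\ref{sec:model} gives the model. Section~\ref{sec:nested} introduces nested herringbone functions, and Section~\ref{sec:hard} defines the hard distribution. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:upper} has the matching upper bound and the proof of Corollary~\ref{cor:main}. Supporting lemmas are proved in Appendices~\ref{app:nested}--\ref{app:proof}.

\subsection{Related Work}

Recursive binary search solves $TARSKI(n,k)$ with $O(\log^kn)$ queries \cite{DQY11}. The exponent was lowered by a constant factor in \cite{FPS22,CL22,CLY26}, and then to $\lceil\log_2k\rceil$ in \cite{CGLRY26}. In particular, the footprint is polylogarithmic in $n$ for fixed $k$, so Theorem~\ref{thm:main} needs some lower bound on $k$.

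Herringbones were introduced in \cite{EPRY20} to prove an $\Omega(\log^2n)$ bound in two dimensions, and were extended to all dimensions in \cite{BPR25}. On the Boolean hypercube the query complexity is $\Theta(k)$ \cite{BPR24}. Several recent papers gain a factor of $\log n$ each time the dimension is multiplied by a constant \cite{CGLRY26,LW26,Zol26,LMYZ26}. This gives superpolynomial query lower bounds, and it was adapted to cryptographic hardness in \cite{BFHS26}.

We owe the spine to \cite{EPRY20,BPR25}. The idea of hiding directions behind smaller hard instances, recursively and with the help of antichains, is due to the recent papers just cited. In those constructions, multiplying the width by $R$ multiplies the cost by $O(\log R)$, the cost of ordered search. A maze multiplies the footprint by $\Omega(R)$, and this is what makes our bound tight. To our knowledge, the maze and its analysis are new, and the footprint has not been studied before.

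\section{Model}\label{sec:model}

\begin{definition}[$TARSKI(n,k)$]
The input is an oracle for a function $f$ from $\{0,\ldots,n-1\}^k$ to itself such that $x\le y$ implies $f(x)\le f(y)$. The task is to output a vertex $x$ with $f(x)=x$.
\end{definition}

\paragraph{Footprint and movement.}
For an execution with queries $x^1,\ldots,x^T$, let
\[
\text{footprint}=\bigl|\{(i,x^t_i): i\in[k],\ t\in[T]\}\bigr|,
\qquad
\text{movement}=k+\sum_{t=2}^T\bigl|\{i: x^t_i\ne x^{t-1}_i\}\bigr|\,.
\]
We require the algorithm to query the vertex that it outputs, which adds at most $k$ to either cost. Consider the randomized algorithms that succeed with probability at least $9/10$ on every input. Then $\Foot(n,k)$ is the least worst-case expected footprint of such an algorithm, and $\Move(n,k)$ is the least worst-case expected movement.

Every new pair requires a change, so $\Foot(n,k)\le\Move(n,k)$. Since there is no need to repeat a query, $\Move(n,k)$ is also at least the randomized query complexity. Every successful execution has footprint at least $k$.

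\medskip\noindent\textbf{Notation.}
The weight $\wt(x)$ is the sum of the coordinates of $x$, and $e_i$ is the $i$-th unit vector. We work with rooted trees whose leaves are the coordinates $[k]$. For a node $v$, let $x|_v$ be the restriction of $x$ to the leaves below $v$. Let $N_v$ be $n-1$ times the number of these leaves, which is the largest possible weight of $x|_v$.

\section{Nested Herringbone Functions}\label{sec:nested}

Fix a rooted tree with leaf set $[k]$. The lemmas in this section are proved in Appendix~\ref{app:nested}.

\begin{definition}[Schedules and stamps]
A \emph{schedule} for an internal node $p$ is a word of length $N_p$ in which each child $c$ of $p$ occurs $N_c$ times. Let $\sigma_c(t)$ be the number of occurrences of $c$ among the first $t$ letters. For $0\le w<N_c$, the \emph{stamp} $\tau_c(w)$ is the number of letters before the $(w+1)$-st occurrence of $c$. Set $\tau_c(-1)=-1$ and $\tau_c(N_c)=N_p$, so that
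\begin{equation}\label{eq:stamp}
\sigma_c(t)=w\quad\Longleftrightarrow\quad \tau_c(w-1)<t\le\tau_c(w)\,.
\end{equation}
\end{definition}

\begin{definition}[Spines]
Given a schedule for every internal node, the \emph{spine} $s_v^0<s_v^1<\cdots<s_v^{N_v}$ of a node $v$ is defined recursively. If $v$ is a leaf, then $s_v^t=t$. Otherwise, $s_v^t$ is the concatenation of the vectors $s_c^{\sigma_c(t)}$ over the children $c$ of $v$. A vertex $x$ \emph{opens} $v$ \emph{at weight} $w$ if $x|_v=s_v^w$.
\end{definition}

Note that $\wt(s_v^t)=t$, and that a vertex which opens $v$ also opens all descendants of $v$. We write $s^t$ for the spine of the root. For $a<n-1$, exactly one step of this spine raises coordinate $i$ from $a$ to $a+1$. Let $y(i,a)$ be the vertex at which that step starts.

The function compares its argument with the spine, one ancestor at a time. Suppose $x\ne y$ and $x_i=y_i$, and let $v$ be the lowest ancestor of $i$ with $x|_v\ne y|_v$. We write $x\succ_iy$ if $\wt(x|_v)>\wt(y|_v)$.

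\begin{definition}[Nested herringbone function]\label{def:function}
Fix the schedules and an index $j\in\{0,\ldots,k(n-1)\}$.
\begin{itemize}
\item Coordinate $i$ \emph{rises} at $x$ if $x_i<n-1$ and, for $y=y(i,x_i)$, either $x\succ_iy$, or else $x=y$ and $\wt(x)<j$.
\item Coordinate $i$ \emph{falls} at $x$ if $x_i>0$ and, for $z=y(i,x_i-1)+e_i$, either $z\succ_ix$, or else $x=z$ and $\wt(x)>j$.
\end{itemize}
Let $f(x)_i$ be $x_i+1$ if $i$ rises, $x_i-1$ if $i$ falls, and $x_i$ otherwise.
\end{definition}

\begin{lemma}\label{lem:monotone}
No coordinate both rises and falls, and $f$ is monotone.
\end{lemma}

\begin{lemma}\label{lem:unique}
The only fixed point of $f$ is $s^j$.
\end{lemma}

The next lemma says that a query reveals nothing beyond the stamps of the nodes that it opens.

\begin{lemma}\label{lem:local}
Let $x$ be a vertex, and write $w_v=\wt(x|_v)$.
\begin{enumerate}
\item[(a)] An internal node $p$ is opened by $x$ if and only if every child $c$ is opened and satisfies $\tau_c(w_c-1)<w_p\le\tau_c(w_c)$.
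\item[(b)] The value $f(x)$ is determined by the tree, $j$, $x$, and the stamps $\tau_c(w_c-1)$ and $\tau_c(w_c)$ of the non-root nodes $c$ that $x$ opens.
\end{enumerate}
\end{lemma}

\section{Hard Distribution}\label{sec:hard}

Fix integers $h\ge1$ and $R\ge2$ with $3R^h\le n-1$. Let
\[
\ell=R^2,\qquad d=A_1R^{13},\qquad m_h=1,\qquad m_{g-1}=R(m_g+1)\quad\text{for } 1\le g\le h.
\]
Here $A_1$ is a large even constant chosen in Section~\ref{sec:proof}. We have $m_0=2R^h+R^{h-1}+\cdots+R\le n-1$.

We describe a schedule by a nondecreasing sequence of \emph{configurations}. A configuration gives a weight to each child. The sequence starts at all zeros and ends at the top configuration $(N_c)_c$. Between two consecutive configurations, the children move one after another, each making all of its steps at once. They do so in a fixed order unless we say otherwise.

\begin{definition}[Clock]
A \emph{clock of order $g$} is a tree with random schedules and deterministic \emph{marks} $\beta_0\le\cdots\le\beta_{m_g}$, constructed below. Its \emph{cell} $t\in[m_g]$ is the interval $[\beta_{t-1},\beta_t]$. A query \emph{hits} this cell if it opens the root of the clock at a weight in the cell.
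\end{definition}

A clock of order $0$ is a single leaf with marks $\beta_t=t$. Now let $g\ge1$, and let $\beta_t$ be the marks of order $g-1$. We group the cells of order $g-1$ into $B=m_g+1$ \emph{blocks} of $R$ cells each. For $\xi\in\{+1,-1\}$ and $t\in\{0,\ldots,R\}$, put
\[
\varphi_\xi(t)=\max\{0,\min\{R,t+\xi\}\}\,.
\]

\begin{definition}[Maze]\label{def:maze}
A \emph{maze} is a complete $d$-ary tree with levels $0,\ldots,\ell$, whose root is at level $\ell$. The $d^\ell$ nodes at level $0$ are called \emph{units}. They are the roots of independent clocks of order $g-1$. For $b\in[B]$ and $0\le t\le R$, the marks of each level are
\[
\beta(0,b,t)=\beta_{(b-1)R+t},\qquad
\beta(r,b,t)=\frac d2\Bigl(\beta\bigl(r-1,b,\varphi_{+1}(t)\bigr)+\beta\bigl(r-1,b,\varphi_{-1}(t)\bigr)\Bigr).
\]
Independently for each block $b$ and each node $p$ at a level $r\ge1$, assign the children of $p$ to \emph{slots} $1,\ldots,d$ by a uniformly random bijection. The \emph{sign} $\xi_c$ of a child $c$ in block $b$ is $+1$ if its slot is at most $d/2$, and $-1$ otherwise. Define three kinds of configurations:
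\begin{itemize}
\item in $I_b$, every child has weight $\beta(r-1,b,0)$;
\item in $Q_{b,t}$, child $c$ has weight $\beta(r-1,b,\varphi_{\xi_c}(t))$;
\item in $O_b$, every child has weight $\beta(r-1,b,R)$.
\end{itemize}
The schedule of $p$ passes through $I_b,Q_{b,0},\ldots,Q_{b,R},O_b$ for $b=1,\ldots,B$ in turn. Between $I_b$ and $O_b$, the children move in the order of their slots in block $b$.
\end{definition}

For a node at level $r$ and $t\in[R]$, \emph{cell $t$ of block $b$} is the interval $[\beta(r,b,t-1),\beta(r,b,t)]$. A query \emph{activates} the node in block $b$ if it opens the node in one of these $R$ cells. The following lemma is proved in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:structure}
The schedules in Definition~\ref{def:maze} are well defined, and they have the following properties.
\begin{enumerate}
\item[(a)] Suppose a query opens a non-root node $c$ of the maze at weight $w$. The stamps $\tau_c(w-1)$ and $\tau_c(w)$ are determined by $w$ and by the slots of $c$ in the blocks where this query activates $c$.
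\item[(b)] Suppose a query opens a node $p$ at level $r\ge1$ in cell $t$ of block $b$. Then it activates every child $c$ of $p$ in block $b$. If $t+\xi_c\in[R]$, it opens $c$ in cell $t+\xi_c$ of block $b$.
\end{enumerate}
\end{lemma}

A maze is easy to open between its blocks. To cover these gaps, we let two mazes take turns.

\begin{definition}[Clock of order $g$]\label{def:clock}
The root has two children, which are the roots of independent mazes. With $\rho_b=\beta(\ell,b,0)$, its schedule passes through the configurations
\[
(\rho_1,\rho_1),\ (\rho_2,\rho_1),\ (\rho_2,\rho_2),\ (\rho_3,\rho_2),\ \ldots,\ (\rho_B,\rho_B)\,.
\]
The marks of the clock are $2\rho_1,\ldots,2\rho_B$, so it has $B-1=m_g$ cells.
\end{definition}

\begin{lemma}\label{lem:alternate}
A query that hits cell $t$ of this clock activates the root of the first maze in block $t+1$ or the root of the second maze in block $t$.
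\end{lemma}
\begin{proof}
Between $(\rho_t,\rho_t)$ and $(\rho_{t+1},\rho_{t+1})$, the second maze is at weight $\rho_t$ or the first is at weight $\rho_{t+1}$. The weight $\rho_b$ lies in cell $1$ of block $b$.
\end{proof}

A clock of order $h$ has $k_0=(2d^\ell)^h$ leaves and a single cell.

\begin{definition}[Distribution $\mathcal U$]
Let $k\ge k_0$ and $M=\lfloor k/k_0\rfloor$. The children of the root are $M$ independent clocks of order $h$ and $k-Mk_0$ extra leaves. The schedule of the root passes through the configuration in which every clock is at its first mark and every extra leaf is at $0$. Let $j$ be the total weight of this configuration. Then $\mathcal U$ is the distribution of the resulting nested herringbone function.
\end{definition}

The tree and $j$ are deterministic, and only the slots are random. By Lemma~\ref{lem:unique}, querying the fixed point hits the cell of each of the $M$ clocks of order $h$.

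\section{Proof of the Main Theorem}\label{sec:proof}

We use two probabilistic estimates, proved in Appendix~\ref{app:proof}. Let $K$ be the $R\times R$ matrix with $K(t,z)=1/2$ if $|t-z|=1$ and $K(t,z)=0$ otherwise. It describes a simple random walk that is killed when it leaves $[R]$. Let $D(t)=\min\{t,R+1-t\}$, and define
\[
\kappa_m(z)=\max_{t\in[R]}\frac{K^m(t,z)}{D(t)}\,.
\]

\begin{lemma}\label{lem:walk}
There are absolute constants $\gamma_0\in(0,1)$ and $A_0$ such that for all $R\ge2$ and $t,z\in[R]$:
\begin{enumerate}
\item[(a)] $(K^m\mathbf 1)(t)\ge\gamma_0D(t)/R$ for $0\le m\le R^2$, where $\mathbf 1$ is the all-ones vector;
\item[(b)] $\sum_{m\ge0}\kappa_m(z)\le A_0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:signs}
Let $\xi_1,\ldots,\xi_d$ be drawn without replacement from $d/2$ copies each of $+1$ and $-1$, with each draw uniform given the entire past. Let $a_i\in[-1/2,1/2]$ be determined before $\xi_i$ is drawn. Then for $\delta\in(0,1)$,
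\[
\Pr\Bigl[\,\Bigl|\sum_{i=1}^da_i\xi_i\Bigr|>\delta d\Bigr]\le4d\,e^{-\delta^4d/32}\,.
\]
\end{lemma}

Set $\delta=\gamma_0/(2R^3)$ and $\eta=4Rd\,e^{-\delta^4d/32}$. Since $d=A_1R^{13}$,
\[
R^4d\,\eta=4A_1^2R^{31}e^{-A_1\gamma_0^4R/512}\,.
\]
We choose $A_1$ so large that
\begin{equation}\label{eq:eta}
R^4d\,\eta\le1\qquad\text{for all }R\ge2.
\end{equation}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:maze}
There is an absolute constant $\gamma_1>0$ with the following property. Run a deterministic algorithm on an input from $\mathcal U$. Fix a maze in the tree and a block $b$. Let $H$ be the number of pairs $(u,t)$ such that $u$ is a unit of this maze and some query opens $u$ in cell $t$ of block $b$. Then
\[
\E[H]\ \ge\ \gamma_1R\,d^\ell\cdot\Pr[\text{the root of the maze is activated in block }b]\,.
\]
\end{lemma}

\begin{proof}
Condition on all random choices other than the slots of this maze in block $b$. From now on, slots, signs, cells, and activations refer to this block. We call the pairs counted by $H$ \emph{hits}. Let $V_r$ be the set of nodes at level $r$, so $|V_r|=d^{\ell-r}$.

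\medskip\noindent\textbf{Step 1: revealing the slots.}
Process each query from the bottom of the maze to the top. When a non-root node is activated for the first time, reveal its slot. By Lemmas~\ref{lem:local}(a) and~\ref{lem:structure}(a), the slots revealed so far determine whether the next node is opened. By Lemma~\ref{lem:local}(b), they also determine the answer once the whole query has been processed. Thus the execution depends on a slot only after that slot is revealed. Given the past, each newly revealed slot is uniform among those not yet taken by the siblings of the node.

\medskip\noindent\textbf{Step 2: the coverage functions.}
Let $v\in V_r$ be an activated node, and let $T_v$ be the index of the first query that activates it. By Lemma~\ref{lem:structure}(b), $T_c\le T_v$ for every child $c$.

Given a cell $t$ and a unit $u$ below $v$, start from $t$ and descend from $v$ to $u$, adding the sign of each node entered. The descent \emph{survives} if it stays in $[R]$. In that case it ends at a pair $(u,z)$. Define
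\[
F_v(t)=d^{-r}\cdot\bigl|\{u:\text{the descent from $(v,t)$ to $u$ survives, and its end is hit by query $T_v$ or earlier}\}\bigr|.
\]
Put $F_v(0)=F_v(R+1)=0$. The function $F_v$ takes values in $[0,1]$. It is determined before the slot of $v$ is revealed, since it involves only the queries up to $T_v$ and the signs of proper descendants of $v$.

Query $T_v$ opens $v$ in some cell $t_v$. By Lemma~\ref{lem:structure}(b), it hits the end of every surviving descent from $(v,t_v)$. The signs below each node are exactly balanced, so every sequence of $r$ signs leads to the same number of units. Hence
\begin{equation}\label{eq:peak}
F_v(t_v)=(K^r\mathbf 1)(t_v)\,.
\end{equation}

For a unit $v$, put $G_v=F_v$. For $r\ge1$, define $G_v$ by
\begin{equation}\label{eq:rec}
F_v(t)=\frac1d\sum_{c}F_c(t+\xi_c)+G_v(t)\,,
\end{equation}
where $c$ ranges over the children of $v$. Then $d^rG_v(t)$ counts the surviving descents from $(v,t)$ whose end is first hit at a time in $(T_c,T_v]$, where $c$ is the child on the descent. In particular, $G_v\ge0$.

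A hit $(u,z)$ is counted in this way for at most one ancestor $v$ of $u$, because the time intervals are disjoint. It is counted for at most one $t$, because a descent translates $t$ by a fixed amount. Therefore
\begin{equation}\label{eq:sources}
\sum_{r=0}^{\ell}\ \sum_{v\in V_r\text{ activated}}d^r\sum_{t\in[R]}G_v(t)\ \le\ H\,.
\end{equation}

\medskip\noindent\textbf{Step 3: the heat equation.}
For an activated node $v$ at level $r\ge1$, let
\[
E_v(t)=\frac1d\sum_c\xi_c\,\frac{F_c(t+1)-F_c(t-1)}2\,,\qquad \varepsilon_v=\max_{t\in[R]}|E_v(t)|\,.
\]
For a unit, put $E_v=0$ and $\varepsilon_v=0$. Then \eqref{eq:rec} becomes
\begin{equation}\label{eq:heat}
F_v=K\Bigl(\avg_cF_c\Bigr)+G_v+E_v\,.
\end{equation}
Call $v$ \emph{bad} if it is activated and $\varepsilon_v>\delta$. Let $Z_r$ be the fraction of nodes in $V_r$ that are bad.

Fix $v$ at a level $r\ge1$. Condition on the history up to the first activation of one of its children, if there is one. List the children in the order in which their slots are revealed. If the execution ends early, reveal the remaining slots and give them coefficient $0$. Each coefficient $(F_c(t+1)-F_c(t-1))/2$ is determined before $\xi_c$ is revealed. So Lemma~\ref{lem:signs} and a union bound over $t$ give
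\[
\Pr[v\text{ is bad}]\le\eta\cdot\Pr[\text{some child of $v$ is activated}]\,.
\]
An activated node at level $r-1$ has a hit in each of its $d^{r-1}$ units. There are thus at most $H/d^{r-1}$ such nodes, and
\begin{equation}\label{eq:bad}
\E[Z_r]\ \le\ \frac{\eta}{d^{\ell-r}}\cdot\frac{\E[H]}{d^{r-1}}\ =\ \eta d\cdot\frac{\E[H]}{d^\ell}\,.
\end{equation}

\medskip\noindent\textbf{Step 4: summing over the levels.}
Suppose the root is activated, so that every node is activated. Fix $v\in V_r$ with $r\ge1$. Let $V_q(v)$ be the set of nodes at level $q$ in its subtree. Unrolling \eqref{eq:heat} gives
\[
F_v=\sum_{q=0}^rK^{r-q}\avg_{v'\in V_q(v)}\bigl(G_{v'}+E_{v'}\bigr)\,.
\]
Evaluate this at $t_v$ and divide by $D(t_v)\ge1$. On the left, use \eqref{eq:peak} and Lemma~\ref{lem:walk}(a). On the right, use that $G\ge0$ and that the row sums of $K$ are at most $1$. We obtain
\[
\frac{\gamma_0}R\ \le\ \sum_{q=0}^r\ \avg_{v'\in V_q(v)}\Bigl(\sum_z\kappa_{r-q}(z)\,G_{v'}(z)+\varepsilon_{v'}\Bigr).
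\]
The right side no longer involves the cell $t_v$ that the algorithm chose. Average over $v\in V_r$, and then sum over $r=1,\ldots,\ell$. By Lemma~\ref{lem:walk}(b),
\[
\frac{\gamma_0\ell}R\ \le\ A_0\sum_{q=0}^\ell\avg_{v'\in V_q}\sum_zG_{v'}(z)\ +\ \ell\sum_{q=1}^\ell\avg_{v'\in V_q}\varepsilon_{v'}\,.
\]
By \eqref{eq:sources}, the first term is at most $A_0H/d^\ell$. Since $\varepsilon_{v'}\le1$ always, the second is at most $\ell^2\delta+\ell\sum_qZ_q$. Now $\ell=R^2$ and $\ell^2\delta=\gamma_0R/2$. So in every execution,
\[
\frac{\gamma_0R}2\cdot\mathbf 1[\text{the root is activated}]\ \le\ \frac{A_0H}{d^\ell}+R^2\sum_{q=1}^\ell Z_q\,.
\]
Take expectations. By \eqref{eq:bad} and \eqref{eq:eta}, the last term contributes at most $\E[H]/d^\ell$. This proves the lemma with $\gamma_1=\gamma_0/(2A_0+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\lfloor((n-1)/3)^{1/h}\rfloor$. If $R<2$, then $n\le3\cdot2^h\le6^h$. For $C\ge12$, the claim then follows from the trivial bound $9k/10$. So assume $R\ge2$. Then
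\[
3R^h\le n-1\qquad\text{and}\qquad R^h\ge\frac{n}{6\cdot2^h}\,.
\]
Moreover, $\log k_0=h\log(2d^\ell)=O(hR^2\log R)=O(n^{2/h}\log n)$. If $C$ is large enough, the hypothesis on $k$ gives $k\ge k_0$, so $\mathcal U$ is defined.

Run a deterministic algorithm on an input from $\mathcal U$. For $0\le g\le h$, let $Y_g$ be the number of cells that are hit, summed over all clocks of order $g$ in the tree. Fix $g\ge1$. By Lemma~\ref{lem:alternate}, $Y_g$ is at most the number of pairs (maze, block) in these clocks for which the root of the maze is activated. The quantities $H$ of all such pairs add up to $Y_{g-1}$. So Lemma~\ref{lem:maze} gives
\[
\E[Y_{g-1}]\ \ge\ \gamma_1R\,d^\ell\cdot\E[Y_g]\,.
\]
If the algorithm succeeds, then $Y_h=M$. Each value of a coordinate lies in at most two cells of order $0$, so the footprint is at least $Y_0/2$. Using $k_0=(2d^\ell)^h$ and $Mk_0\ge k/2$, we get
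\[
\E[\text{footprint}]\ \ge\ \frac{Mk_0}2\Bigl(\frac{\gamma_1R}2\Bigr)^h\Pr[\text{success}]\ \ge\ \frac{nk}{24}\Bigl(\frac{\gamma_1}4\Bigr)^h\Pr[\text{success}]\,.
\]
Averaging over the coins extends this inequality to randomized algorithms. If the success probability is at least $9/10$ and $C$ is large enough, some input in the support of $\mathcal U$ has expected footprint at least $nk/C^h$. By Lemmas~\ref{lem:monotone} and~\ref{lem:unique}, that input is monotone and has a unique fixed point.
\end{proof}

\section{An $O(nk)$ Upper Bound}\label{sec:upper}

The matching upper bound is the classical one.

\begin{proposition}\label{prop:upper}
The iteration $x^1=(0,\ldots,0)$, $x^{t+1}=f(x^t)$ finds a fixed point with movement at most $nk$.
\end{proposition}
\begin{proof}
We have $x^1\le x^2$, so monotonicity gives $x^t\le x^{t+1}$ for all $t$. Each coordinate is set once and then changes at most $n-1$ times. When no coordinate changes, the current vertex is a fixed point.
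\end{proof}

The same count bounds the total number of coordinates that the oracle reports as changed. This gives the $O(nk)$ running time stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), take $h=\lceil3/\varepsilon\rceil$. For large $n$ we have $n^{Cn^{2/h}}\le2^{n^\varepsilon}$, so Theorem~\ref{thm:main} applies. For the remaining $n$, the bound $9k/10$ suffices. The upper bound is Proposition~\ref{prop:upper}.

For (ii), take $h=\lceil\varepsilon\log n/\log C\rceil$. Then $C^h\le Cn^\varepsilon$ and $n^{2/h}\le C^{2/\varepsilon}$. So we may take $\alpha=C^{1+2/\varepsilon}$.
\end{proof}

\appendix

\section{Nested Herringbone Functions}\label{app:nested}

We first check that $\succ_i$ is a strict partial order on the vertices with a given $i$-th coordinate. Suppose $x\succ_iy$ is decided at the ancestor $v$, and $y\succ_iz$ is decided at $v'$. Let $u$ be the lower of $v$ and $v'$. The three vertices agree on every ancestor of $i$ below $u$. Also, $\wt(x|_u)\ge\wt(y|_u)\ge\wt(z|_u)$, and at least one of these inequalities is strict. Hence $x\succ_iz$.

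Write $x\succeq_iy$ if $x\succ_iy$ or $x=y$. If $x\ge y$ and $x_i=y_i$, then $x\succeq_iy$. The relation is unchanged when $e_i$ is added to both vertices.

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Let $y$ and $z$ be as in Definition~\ref{def:function}. The spine enters the value $x_i$ at $z$ and leaves it at $y$, so $y\ge z$. If $i$ both rises and falls at $x$, then $x\succeq_iy\succeq_iz\succeq_ix$. This forces $x=y=z$, and then $\wt(x)<j<\wt(x)$, a contradiction.

Now let $x\le x'$. We show that $f(x)_i\le f(x')_i$.
\begin{itemize}
\item If $x'_i\ge x_i+2$, this holds because $f$ moves each coordinate by at most one.
\item If $x'_i=x_i$, then $x'\succeq_ix$. By transitivity, if $i$ rises at $x$ then it rises at $x'$, and if it falls at $x'$ then it falls at $x$.
\item If $x'_i=x_i+1$, the inequality can fail only if $i$ rises at $x$ and falls at $x'$. By the previous case, $i$ then rises at $x'-e_i$. With $y=y(i,x_i)$, this gives $x'\succeq_iy+e_i$. Falling at $x'$ gives $y+e_i\succeq_ix'$. So $x'=y+e_i$, and the definition requires $\wt(y)<j<\wt(y)+1$. This is impossible for integers. \qedhere
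\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Suppose $x$ does not open the root. Choose a node $p$ that is not opened but all of whose children are. Such a node exists because leaves are always opened. Let $w_c=\wt(x|_c)$ and $t=\wt(x|_p)$. The vectors $(w_c)_c$ and $(\sigma_c(t))_c$ are different and have the same sum. So some child $c$ has $w_c<\sigma_c(t)$, that is, $\tau_c(w_c)<t$.

Let $i$ be the coordinate raised by the step of the spine of $c$ that leaves weight $w_c$, and let $y=y(i,x_i)$. Then $y|_c=x|_c$ and $\wt(y|_p)=\tau_c(w_c)<t$. Hence $x\succ_iy$, and $i$ rises at $x$.

Next, let $x=s^t$. If $t<j$, the coordinate raised by the next step of the spine rises. If $t>j$, the coordinate raised by the previous step falls. If $t=j$, then for every $i$ the vertices of Definition~\ref{def:function} satisfy $z\le x\le y$ whenever they are defined. So no coordinate rises or falls.
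\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The node $p$ is opened exactly when every child $c$ is opened and $w_c=\sigma_c(w_p)$. So (a) follows from \eqref{eq:stamp}. In particular, the stamps listed in (b) determine, from the leaves upward, which nodes are opened.

Fix $i$ with $x_i<n-1$, and let $y=y(i,x_i)$. We climb from the leaf $i$, keeping the invariant $x|_c=y|_c$ at the current node $c$. Under this invariant, $c$ is opened. The step of the root spine that leaves $y$ takes $c$ from weight $w_c$ to $w_c+1$, so the parent $p$ has $\wt(y|_p)=\tau_c(w_c)$.

The vector $y|_p$ lies on the spine of $p$, which has one vertex of each weight. Thus $x|_p=y|_p$ if and only if $p$ is opened and $w_p=\tau_c(w_c)$. In that case we continue to climb. Otherwise, $p$ is the lowest ancestor at which $x$ and $y$ differ, and $x\succ_iy$ if and only if $w_p>\tau_c(w_c)$. If the invariant holds at the root, then $x=y$, and we compare $\wt(x)$ with $j$. This decides whether $i$ rises.

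The same procedure decides whether $i$ falls, using $\wt(z|_p)=\tau_c(w_c-1)+1$.
\end{proof}

\section{Hard Distribution}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
We show by induction on $r$ that the marks $\beta(r,b,t)$ are nondecreasing in the lexicographic order of $(b,t)$, and that they lie in $[0,N_v]$ for $v$ at level $r$. For $r=0$ this holds because they are the marks of a clock. Suppose it holds for $r-1$. The maps $\varphi_\xi$ are monotone with values in $\{0,\ldots,R\}$, so
\[
I_b\le Q_{b,0}\le\cdots\le Q_{b,R}\le O_b\le I_{b+1}\,.
\]
The schedule is therefore well defined. Exactly half of the children have each sign, so $Q_{b,t}$ has total weight $\beta(r,b,t)$. This completes the induction.

For (a), let $c$ be at level $r-1$, and consider its step from weight $w'$ to $w'+1$. If
\[
\beta(r-1,b,0)\le w'<\beta(r-1,b,R)\,,
\]
then this step occurs between $I_b$ and $O_b$. Each configuration there gives a deterministic weight to each slot, and the moves follow the order of the slots. So $\tau_c(w')$ depends only on $w'$ and on the slot of $c$ in block $b$. Every other step occurs between two deterministic configurations, in the fixed order, and so has a deterministic stamp. If the displayed condition holds for $w'=w-1$ or $w'=w$, then $\beta(r-1,b,0)\le w\le\beta(r-1,b,R)$. Hence the query activates $c$ in block $b$.

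For (b), the weights of the children lie between those in $Q_{b,t-1}$ and those in $Q_{b,t}$. So $c$ is opened at a weight in
\[
\bigl[\beta(r-1,b,\varphi_{\xi_c}(t-1)),\ \beta(r-1,b,\varphi_{\xi_c}(t))\bigr]\,.
\]
This interval is contained in the union of the cells of block $b$. If $t+\xi_c\in[R]$, it is exactly cell $t+\xi_c$.
\end{proof}

\section{Proof of the Main Theorem}\label{app:proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
For (a), let $\theta=\pi/(R+1)\le\pi/3$ and $\psi(t)=\sin(\theta t)$. Then $K\psi=(\cos\theta)\psi$, and
\[
1\ge\psi(t)\ge\frac{2D(t)}{R+1}\ge\frac{D(t)}R\,.
\]
Since $\cos\theta\ge e^{-\theta^2}$ on $[0,\pi/3]$, we get $K^m\mathbf 1\ge K^m\psi\ge e^{-\pi^2}\psi$ for $m\le R^2$. So $\gamma_0=e^{-\pi^2}$ works.

For (b), let $P_m(x)$ be the probability that a simple random walk on $\mathbb Z$ has displacement $x$ after $m$ steps. We use three standard facts, with an absolute constant $A$:
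\[
P_m(x)\le\frac A{\sqrt{m+1}}\,,\qquad P_m(x)\le\frac1{|x|+1}\,,\qquad (K^m\mathbf 1)(t)\le\frac{A\,D(t)}{\sqrt{m+1}}\,.
\]
The first is the bound on the central binomial coefficient. The second holds because the $|x|+1$ integers in $[-|x|,|x|]$ with the parity of $x$ each have probability at least $P_m(x)$. The third follows from the reflection principle: a walk started at $a\ge1$ stays positive for $m$ steps with probability $\sum_{-a<x\le a}P_m(x)$.

Fix $z$, and let $a=D(z)$.

\emph{Terms with $m>a^2$.} Write $m=m_1+m_2+m_1$ with $m_1=\lfloor m/3\rfloor$. Since $K$ is symmetric,
\[
K^m(t,z)\le(K^{m_1}\mathbf 1)(t)\cdot\max_xP_{m_2}(x)\cdot(K^{m_1}\mathbf 1)(z)\le\frac{A^3D(t)\,a}{(m/3)^{3/2}}\,.
\]
As $\sum_{m>a^2}m^{-3/2}\le2/a$, these terms contribute $O(1)$ to $\sum_m\kappa_m(z)$.

\emph{Terms with $m\le a^2$.} Let $a'=\lfloor a/2\rfloor$. If $D(t)>a'$, then $D(t)\ge a/2$, so
\[
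\frac{K^m(t,z)}{D(t)}\le\frac{2A}{a\sqrt{m+1}}\,.
\]
If $D(t)\le a'$, then $a\ge2$ and $a'\ge a/3$. By symmetry, assume $t=D(t)$, and note that $z\ge a$. To reach $z$, the walk must visit $a'$ before $0$, which has probability $t/a'$. From there it must travel a distance of at least $a-a'\ge a/2$. By the strong Markov property and the second fact,
\[
\frac{K^m(t,z)}{D(t)}\le\frac1{a'}\cdot\frac2a\le\frac6{a^2}\,.
\]
Thus $\kappa_m(z)\le 2A/(a\sqrt{m+1})+6/a^2$, and the sum over $0\le m\le a^2$ is $O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Let $S_i=\xi_1+\cdots+\xi_i$. Given the past, the mean of $\xi_i$ is $\mu_i=-S_{i-1}/(d-i+1)$. The sums of the terms $a_i(\xi_i-\mu_i)$ form a martingale with increments at most $1$ in absolute value. By the Azuma--Hoeffding inequality,
\[
\Pr\Bigl[\,\Bigl|\sum_ia_i(\xi_i-\mu_i)\Bigr|>\frac{\delta d}2\Bigr]\le2e^{-\delta^2d/8}\,.
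\]
Hoeffding's inequality for sampling without replacement \cite{Hoe63} gives $\Pr[|S_i|>\lambda]\le2e^{-\lambda^2/(2i)}$. So, except with probability $2d\,e^{-\delta^4d/32}$, we have $|S_i|\le\delta^2d/4$ for all $i$.

On that event, $|\mu_i|\le\delta/2$ whenever $d-i+1\ge\delta d/2$. There are fewer than $\delta d/2$ other indices, and each has $|\mu_i|\le1$. Hence $\sum_i|\mu_i|\le\delta d$, which gives $|\sum_ia_i\mu_i|\le\delta d/2$. The two failure probabilities add up to at most $4d\,e^{-\delta^4d/32}$.
\end{proof}

\end{document}
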